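\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\V}{\mathcal V}
\newcommand{\Z}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defin}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We determine when solutions of $u_{tt}-\Delta u+Vu=0$ in the plane decay in $L^\infty$ at the free rate $|t|^{-1/2}$. We treat Kato class potentials with $\limsup_{|x|\to\infty}|x|^2|V(x)|<\frac1{16}$, as part of a class that also contains the integrable potentials studied previously. On the absolutely continuous subspace of $H=-\Delta+V$, the decay holds if and only if $H$ has no p-wave state at zero energy. Eigenvalues and s-wave resonances are allowed, and the data need only the endpoint Besov regularity. The constant $\frac1{16}$ is sharp.
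\end{abstract}

\title[Sharp conditions for wave decay in dimension two]{Sharp conditions for time decay of the wave equation with potential in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $V$ be a real potential on $\R^2$ and let $H=-\Delta+V$. The Cauchy problem
\[
u_{tt}+Hu=0,\qquad u(0)=f,\quad u_t(0)=g,
\]
is solved by
\[
u(t)=\cos(t\sqrt H)f+\frac{\sin(t\sqrt H)}{\sqrt H}g.
\]
For $V=0$ one has $\|u(t)\|_\infty\les |t|^{-1/2}(\|f\|_{B^{3/2}_{1,1}}+\|g\|_{B^{1/2}_{1,1}})$. We ask for which $V$ this decay survives after applying $P_{ac}$, the projection onto the absolutely continuous subspace of $H$.

Estimates of this kind go back to Beals and Strauss \cite{BS} in dimensions $n\ge3$. In the plane, Moulin \cite{Mou} treated high energies. Building on work of Schlag \cite{Sc} and Erdo\u{g}an and Green \cite{EG} on the Schr\"odinger equation, Green \cite{Gr} proved that for every $\eps>0$
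\begin{equation}\label{eq:green}
\begin{aligned}
\big\|\cos(t\sqrt H)\la H\ra^{-\frac34-\eps}P_{ac}\big\|_{L^1\to L^\infty}&\les|t|^{-\frac12},\\
\Big\|\frac{\sin(t\sqrt H)}{\sqrt H}\la H\ra^{-\frac14-\eps}P_{ac}\Big\|_{L^1\to L^\infty}&\les|t|^{-\frac12},
\end{aligned}
\end{equation}
if $|V|\les\la x\ra^{-3-}$ and zero is a regular point of the spectrum. He allowed an s-wave resonance when $|V|\les\la x\ra^{-4-}$. With a p-wave resonance or an eigenvalue at zero, and $|V|\les\la x\ra^{-6-}$, his bounds for the two operators are $O(1)$ and $O(|t|)$.

The weakest hypotheses we know of for \eqref{eq:green} are those of Beceanu \cite{Bec}, who also obtained an endpoint bound on the Hardy space $\mathcal H^1$. He assumes, among other things, that zero is regular, that $(1+\log_+|x|)^3V\in L^1$, and that
\begin{equation}\label{eq:morrey}
\sup_x\int_{|x-y|<1}|x-y|^{-\delta}|V(y)|\,dy<\infty
\end{equation}
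with $\delta=\frac12$. For rapidly decaying $V$, Yajima \cite{Ya} showed that the wave operators are bounded on $L^p$ for all $1<p<\infty$ exactly when there is no p-wave resonance. Cheng, Miao and Yao \cite{CMY} settled the cases $p=1,\infty$. Their result transfers the free $L^1\to L^\infty$ bounds to $H$ in some eigenvalue cases. These require $|V|\les\la x\ra^{-8-}$, an s-wave resonance, and additional vanishing moments of the eigenfunctions. For exactly homogeneous potentials of critical decay, see \cite{FZZ}.

We work with the following potentials and zero energy obstructions. A solution always means a locally bounded distributional solution.

\begin{defin}
For $a\geq0$, the class $\V_a$ consists of the sums $V=V_1+V_2$ of real functions with $|V_1(x)|\le a\la x\ra^{-2}$ and
\begin{align}
\lim_{r\to0}\sup_x\int_{|x-y|<r}\log\frac1{|x-y|}\,|V_2(y)|\,dy&=0,\label{eq:kato}\\
\lim_{|x|\to\infty}\int_{|x-y|<|x|/2}\log\frac{|x|}{|x-y|}\,|V_2(y)|\,dy&=0.\label{eq:katoinf}
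\end{align}
A p-wave state is a solution of $H\psi=0$ that is $O(|x|^{-1/2})$, but not $O(|x|^{-3/2})$, as $|x|\to\infty$.
\end{defin}

Condition \eqref{eq:kato} defines the Kato class. A Kato class potential belongs to $\V_a$ if $\limsup_{|x|\to\infty}|x|^2|V(x)|\le a$. It belongs to $\V_0$ if $\log(2+|x|)V\in L^1$, as one sees by splitting the integral in \eqref{eq:katoinf} at a small fixed distance from $x$. Thus $\V_0$ contains all the potentials of \cite{Gr,Bec}, and also many that are not integrable.

If zero is regular, then $H\psi=0$ has no nonzero bounded solution, so there is no p-wave state. If $V$ decays rapidly, bounded solutions have the form $c_0+c\cdot x/|x|^2+O(|x|^{-2})$, and the p-wave states are the usual p-wave resonances, those with $c_0=0$ and $c\ne0$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $V\in\V_a$ with $a<\frac1{16}$. If $H$ has no p-wave state, then both estimates \eqref{eq:green} hold for every $\eps>0$, and
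\begin{equation}\label{eq:besov}
\begin{aligned}
\|\cos(t\sqrt H)P_{ac}f\|_\infty&\les|t|^{-\frac12}\|f\|_{B^{3/2}_{1,1}},\\
\Big\|\frac{\sin(t\sqrt H)}{\sqrt H}P_{ac}g\Big\|_\infty&\les|t|^{-\frac12}\|g\|_{B^{1/2}_{1,1}}.
\end{aligned}
\end{equation}
If $H$ has a p-wave state, then each of these four estimates fails.
\end{theorem}

No other spectral hypothesis is made, at zero or at positive energy. The decay comes from a frequency localized estimate, valid for a longer range of $a$. Throughout, $\phi$ denotes a $C^1$ function supported in $[\frac12,2]$.

\begin{theorem}\label{thm:dyadic}
Let $V\in\V_a$ with $a<\frac14$, and suppose that $H$ has no p-wave state. If $\sqrt a<\nu\le\frac12$, then for all $\lambda>0$ and $t\in\R$,
\begin{equation}\label{eq:dyadic}
\big\|e^{it\sqrt H}\phi(\sqrt H/\lambda)P_{ac}\big\|_{L^1\to L^\infty}\les\|\phi\|_{C^1}\,\frac{\lambda^2(1+\lambda^{-2\nu})}{(1+\lambda|t|)^{1/2}}.
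\end{equation}
\end{theorem}

Under a mild local condition, the $\eps$ in \eqref{eq:green} is needed only for the free evolution.

\begin{corollary}\label{cor:end}
Let $V\in\V_a$ with $a<\frac1{16}$ satisfy \eqref{eq:morrey} for some $\delta>0$, and suppose that $H$ has no p-wave state. Then the operators in \eqref{eq:green} with $\eps=0$ differ from their counterparts for $V=0$ by operators of norm $\les|t|^{-1/2}$ from $L^1$ to $L^\infty$.
\end{corollary}

In particular the free $\mathcal H^1\to L^\infty$ endpoint bound carries over to $H$, which extends the endpoint result of \cite{Bec}. The last two theorems show that our hypotheses are needed. We write $(f,g)=\int fg$, without complex conjugation.

\begin{theorem}\label{thm:pwave}
Let $V\in\V_a$ with $a<\frac14$, and suppose that $H$ has a p-wave state. For every $s\geq0$ and $0<\alpha<2\sqrt{1-a}-1$ there is a real $q\in C_c^\infty$ such that, as $t\to\infty$,
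\begin{gather*}
\Big(\frac{\sin(t\sqrt H)}{\sqrt H}\la H\ra^{-s}P_{ac}q,q\Big)\neq O(t^{\alpha}),\\
\big(\cos(t\sqrt H)\la H\ra^{-s}P_{ac}q,q\big)\ne O(t^{\alpha-1}).
\end{gather*}
\end{theorem}

For $a=0$ this allows every $\alpha<1$. That agrees with the growth $t/\log t$ caused by p-wave resonances of compactly supported perturbations, see \cite{CDMY}.

\begin{theorem}\label{thm:sharp}
For each $0\le a<\frac14$ there is a smooth radial $V$ with
\[
\limsup_{|x|\to\infty}|x|^2|V(x)|=a
\]
such that $H\geq0$, the equation $H\psi=0$ has no nonzero bounded solution, and \eqref{eq:dyadic} fails for $\nu=\sqrt a$. If $a\geq\frac1{16}$, then the sine estimate in \eqref{eq:besov} fails, and so does the one in \eqref{eq:green} for every $\eps>0$.
\end{theorem}

So Theorem~\ref{thm:main} is false already for $a=\frac1{16}$. We do not address the weighted estimates of \cite{Gr,Bec}, or the sharp constant for the cosine operator alone.

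As in \cite{Gr}, we start from Stone's formula, but we use no resolvent expansion at zero. The free resolvent is H\"older continuous of order $\frac12$ in the frequency, as a map from $L^1$ to $L^\infty$, and this is exactly the regularity that gives the rate $|t|^{-1/2}$. The first resolvent identity passes this regularity to $H$ once we have a uniform bound for the resolvent at a single frequency. We prove that bound by compactness.

Several ingredients are classical. The smallness of the potential at high energy is used as in \cite{Mou}. Proving limiting absorption by contradiction goes back to Eidus \cite{Ei}, and Lemma~\ref{lem:rad} is a pointwise form of Agmon's bootstrap \cite{Ag}. Lemma~\ref{lem:three} is a three annulus lemma in the style of L.~Simon \cite{SiL}. The half-period shift in Lemma~\ref{lem:reduce} also appears in \cite{Gr}, and removing a kernel by a finite rank perturbation is familiar from \cite{JN}.

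Section~\ref{sec:free} concerns the free resolvent and reduces \eqref{eq:dyadic} to a stationary bound. Sections~\ref{sec:high} and~\ref{sec:low} prove this bound at high and low energy and derive the decay estimates. Section~\ref{sec:fail} proves Theorems~\ref{thm:pwave} and~\ref{thm:sharp}.

\section{The Free Resolvent}\label{sec:free}

For $V\in\V_a$, the operator $H$ is self-adjoint with form domain $H^1$, its essential spectrum is $[0,\infty)$, and its domain consists of bounded continuous functions; see \cite{SiB}. We write $R_V(z)=(H-z^2)^{-1}$ when $\im z>0$ and $\re z\neq0$. This operator is symmetric for the pairing $(\cdot,\cdot)$, and
\begin{equation}\label{eq:conj}
R_V(-\bar z)f=\overline{R_V(z)\bar f}.
\end{equation}
The free resolvent has kernel $R_0(z)(x,y)=\frac i4H_0^{(1)}(z|x-y|)$, which is defined for all $z\neq0$ with $\im z\geq0$.

Let $k(r)=1+\log(1/r)$ for $r\le1$ and $k(r)=r^{-1/2}$ for $r\geq1$, and set
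\[
[f]_\lambda=\sup_x\int k(\lambda|x-y|)\,|f(y)|\,dy .
\]
Then $[L^2f(L\,\cdot)]_1=[f]_{1/L}$. We write $B_r=\{|x|<r\}$. Fix a smooth $\eta$ with $0\le\eta\le1$, $\eta=0$ on $B_1$ and $\eta=1$ outside $B_2$. Put $\eta_L=\eta(\cdot/L)$ and $\chi_L=1-\eta_L$.

\begin{lemma}\label{lem:free}
If $z,w$ lie in $\{\im z\geq0,\ \lambda/5\le|z|\le5\lambda\}$, then
\[
|R_0(z)(x,y)|\les k(\lambda|x-y|),\qquad |R_0(z)(x,y)-R_0(w)(x,y)|\les\Big(\frac{|z-w|}\lambda\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
The asymptotics of $H_0^{(1)}$ and its derivative give the first bound, and also $|\partial_zR_0(z)(x,y)|\les\lambda^{-1}(1+\lambda|x-y|)^{1/2}$. Let $\delta=|z-w|/\lambda\le10$. If $\lambda|x-y|\le10/\delta$, integrate the derivative along a path of length $\les|z-w|$ in the half annulus. Otherwise apply the first bound to each term.
\end{proof}

\begin{lemma}\label{lem:V}
Let $V\in\V_a$.
\begin{enumerate}
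\item[(a)] For $\rho\geq2$ we have $\int_{B_\rho}|V|\les\log\rho$. Also $[V]_\lambda$ is finite, and tends to $0$ as $\lambda\to\infty$.
\item[(b)] The quantity $\sup_{L\geq1}[V\one_{|y|>KL}]_{1/L}$ is finite for each $K>0$, and tends to $0$ as $K\to\infty$.
\item[(c)] Let $\rho_n\to\infty$. Along a subsequence there is a real $W$ with $|W|\le a|x|^{-2}$ such that, on each compact $E\subset\R^2\setminus\{0\}$, we have $\rho_n^2V_1(\rho_n\cdot)\to W$ weak-$*$ in $L^\infty(E)$ and $[\one_E\,\rho_n^2V_2(\rho_n\cdot)]_1\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A_\rho=\{\rho\le|y|<2\rho\}$ and $\eps(\rho)=[V_2\one_{A_\rho}]_{1/\rho}$. By \eqref{eq:kato} and \eqref{eq:katoinf}, $\eps(\rho)$ is bounded for $\rho\geq1$ and tends to $0$. This gives (c) and the first claim in (a).

For dyadic $\rho\geq L\geq1$, the annulus $A_\rho$ contributes $O((L/\rho)^{1/2})$ to the integral $\int k(|x-y|/L)|V(y)|\,dy$. The boundedly many annuli with $\rho\approx|x|$ contribute at most $\eps(\rho)$ more. Summing in $\rho$ and using \eqref{eq:kato} gives (b) and $[V]_\lambda<\infty$.

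Finally, for $\lambda\geq1$ we have $k(\lambda r)\le k(r)\one_{r<\delta}+k(\lambda\delta)$. By \eqref{eq:kato} this shows that $[V\one_{B_K}]_\lambda\to0$ for each $K$, and (b) controls the rest of $V$.
\end{proof}

We use two standard facts about local regularity. First, for bounded open sets $\Omega'\Subset\Omega$,
\begin{equation}\label{eq:grad}
\begin{aligned}
\|\nabla u\|_{L^1(\Omega')}&\les\|u\|_{L^1(\Omega)}+\|\Delta u\|_{L^1(\Omega)},\\
\|\nabla u\|_{L^2(\Omega')}^2&\les\|u\|_{L^\infty(\Omega)}\big(\|u\|_{L^\infty(\Omega)}+\|\Delta u\|_{L^1(\Omega)}\big).
\end{aligned}
\end{equation}
After rescaling, it follows that if $L\geq1$ and $H\psi=0$ in $\{L/2<|x|<4L\}$, then
\begin{equation}\label{eq:comm}
\|[\Delta,\chi_L]\psi\|_1\les L\|[\Delta,\chi_L]\psi\|_2\les\sup_{L/2<|x|<4L}|\psi|.
\end{equation}
Second, suppose that $u_n$ is locally uniformly bounded in an open set and $\Delta u_n=f_n+g_n$. Suppose also that on each compact subset $E$ the $f_n$ are dominated by a fixed Kato class function and $[g_n\one_E]_1\to0$. Then a subsequence of $u_n$ converges locally uniformly and weakly in $H^1_{loc}$. To see this, write $u_n$ locally as a harmonic function plus logarithmic potentials, and use \eqref{eq:grad}. We call this fact \emph{local compactness}.

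The next lemma says that an outgoing solution with no flux decays rapidly.

\begin{lemma}\label{lem:rad}
Let $W\in\V_b$ for some $b$, let $\kappa>0$, and let $f_0\in L^2$ have compact support. Suppose that $u\in L^\infty$ satisfies $u=R_0(\kappa)f$ with $f=f_0-Wu$, and that $\im(f_0,\bar u)=0$. Then $f\in L^1$, $\hat f=0$ on $\{|\xi|=\kappa\}$, and $u=O(|x|^{-N})$ for every $N$.
\end{lemma}

\begin{proof}
Let $S(\rho)=\sup_{|x|\geq\rho}|u|$. Splitting the integral $R_0(\kappa)f$ at $|y|=\rho$ and using Lemma~\ref{lem:V}, we get
\[
S(10\rho)\le o(1)S(\rho)+C\rho^{-1/2}\log\rho\qquad\text{as }\rho\to\infty.
\]
Hence $S(\rho)\les\rho^{-1/4}$ and $f\in L^1$. Since $W$ is real and $\im R_0(\kappa)(x,y)=\frac14J_0(\kappa|x-y|)$,
\[
0=\im(\bar f,u)=\frac1{8\pi}\int_{S^1}|\hat f(\kappa\xi)|^2\,d\xi .
\]

Take a smooth function $\varphi$ equal to $1$ on $[\frac12,1]$ and $0$ on $[-1,-\frac12]$, and set
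\[
T(x,y)=\frac i{4\pi}\int_{S^1}\varphi(\xi\cdot x/|x|)\,e^{i\kappa(x-y)\cdot\xi}\,d\xi .
\]
Then $\int T(x,y)f(y)\,dy=0$, and $|T(x,y)|\les\la x-y\ra^{-1/2}$ by stationary phase. Without the factor $\varphi$, the integral over $S^1$ equals $\pi(H_0^{(1)}+H_0^{(2)})(\kappa|x-y|)$. The two critical points $\xi=\pm(x-y)/|x-y|$ produce the complete asymptotic series of these two terms. If $|y|\le|x|/10$, then $\varphi$ equals $1$ near the first critical point and $0$ near the second. Therefore $R_0(\kappa)(x,y)-T(x,y)=O(|x|^{-N})$ in that region. Writing $u=(R_0(\kappa)-T)f$, we obtain $S(10\rho)\le o(1)S(\rho)+C_N\rho^{-N}$. Iteration finishes the proof.
\end{proof}

We now reduce the dispersive estimate to a statement about one frequency at a time.

\begin{lemma}\label{lem:reduce}
Let $J\subset(\lambda/4,4\lambda)$ be an open interval, $0<c\le1$, and
\[
\Gamma=\{z:\ |\re z|\in J,\ 0<\im z<c\lambda\}.
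\]
Let $P$ be the orthogonal projection onto the span of finitely many real eigenfunctions of $H$. Suppose that for all $z\in\Gamma$ and $f\in C_c^\infty$ we can write
\begin{equation}\label{eq:decomp}
R_V(z)(1-P)f=R_0(z)\sigma+\tau,\qquad \|\sigma\|_1+\lambda\|\tau\|_2+\lambda^2[\tau]_\lambda\le M\|f\|_1.
\end{equation}
Then, if $\phi(\cdot/\lambda)$ is supported in $J$,
\[
\big\|e^{it\sqrt H}\phi(\sqrt H/\lambda)P_{ac}\big\|_{L^1\to L^\infty}\les M^2\|\phi\|_{C^1}\lambda^2(1+\lambda|t|)^{-1/2}.
\]
\end{lemma}

\begin{proof}
Take real $f,g\in C_c^\infty$ with $\|f\|_1=\|g\|_1=1$, and let $\Phi(z)=(R_V(z)(1-P)f,g)$. Let $\sigma,\tau$ correspond to $f$ and $z$, and let $\sigma',\tau'$ correspond to $g$ and $w$. The first resolvent identity, used for $H$ and then for $-\Delta$, gives
\begin{align}
\Phi(z)-\Phi(w)&=(z^2-w^2)\big(R_0(z)\sigma+\tau,\ R_0(w)\sigma'+\tau'\big)\notag\\
&=\big((R_0(z)-R_0(w))\sigma,\sigma'\big)\label{eq:key}\\
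&\quad+(z^2-w^2)\big[(\sigma,R_0(z)\tau')+(R_0(w)\tau,\sigma')+(\tau,\tau')\big].\notag
\end{align}
The bracket is $O(M^2\lambda^{-2})$. By Lemma~\ref{lem:free},
\[
|\Phi(z)-\Phi(w)|\les M^2(|z-w|/\lambda)^{1/2},\qquad z,w\in\Gamma .
\]
Taking $w=-\bar z$ and using \eqref{eq:conj}, we also get $|\im\Phi(z)|\les M^2$.

Thus $\Phi$ extends continuously to $J$. By Stone's formula, $H$ is absolutely continuous on the range of $1-P$ at energies $\mu^2$ with $\mu\in J$, and
\[
\big(e^{it\sqrt H}\phi(\sqrt H/\lambda)P_{ac}f,g\big)=\int e^{it\mu}b(\mu)\,d\mu,\qquad b(\mu)=\frac2\pi\phi(\mu/\lambda)\,\mu\im\Phi(\mu).
\]
We have $\|b\|_1\les M^2\|\phi\|_{C^1}\lambda^2$. If $\lambda|t|\geq1$, a shift by half a period bounds the integral by
\[
\frac12\int|b(\mu+\pi/t)-b(\mu)|\,d\mu\les M^2\|\phi\|_{C^1}\lambda^2(\lambda|t|)^{-1/2}.\qedhere
\]
\end{proof}

\section{High Energy}\label{sec:high}

Away from zero energy, no spectral assumption and no restriction on $a$ is needed.

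\begin{prop}\label{prop:high}
Let $V\in\V_a$ and $\lambda_0>0$. For $\lambda\geq\lambda_0$,
\[
\big\|e^{it\sqrt H}\phi(\sqrt H/\lambda)P_{ac}\big\|_{L^1\to L^\infty}\les\|\phi\|_{C^1}\lambda^2(1+\lambda|t|)^{-1/2}.
\]
For sufficiently large $\lambda$, the difference between this operator and its counterpart for $V=0$ satisfies the same bound with an extra factor $[V]_\lambda$.
\end{prop}

Rather than exclude positive eigenvalues, we project them out.

\begin{lemma}\label{lem:mid}
For each $\kappa>0$ there is an orthogonal projection $P$ onto the span of finitely many real, rapidly decaying eigenfunctions, with the following property. For all $h\in L^2$ and all $z$ sufficiently close to $\pm\kappa$ with $\im z>0$,
\begin{equation}\label{eq:mid}
\|R_V(z)(1-P)h\|_\infty\les[h]_\kappa .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:kato} and the Arzel\`a--Ascoli theorem, $R_0(z)V\one_{B_K}$ is compact on $L^\infty$. By Lemma~\ref{lem:free} it is norm continuous in $z$. Lemma~\ref{lem:V}(b) gives the same two properties for $R_0(z)V$.

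Hence the kernel $\mathcal N$ of $1+R_0(\kappa)V$ in $L^\infty$ is finite dimensional. By Lemma~\ref{lem:rad} and \eqref{eq:grad}, its elements $\psi$ are rapidly decaying eigenfunctions of $H$, and $\widehat{V\psi}=0$ on $\{|\xi|=\kappa\}$. The imaginary part of the kernel of $R_0(\kappa)$ therefore annihilates $V\psi$ and $V\bar\psi$, so $\mathcal N$ is closed under conjugation. Let $P$ be the projection onto $\mathcal N$. Rapid decay gives $[Ph]_\kappa\les[h]_\kappa$.

Suppose that \eqref{eq:mid} fails. By \eqref{eq:conj}, there are $z_n\to\kappa$ and $F_n=(1-P)h_n$ with $[F_n]_\kappa\to0$ such that $u_n=R_V(z_n)F_n$ has $\|u_n\|_\infty=1$. Since $u_n=R_0(z_n)(F_n-Vu_n)$, a subsequence converges uniformly to some nonzero $u\in\mathcal N$. But $(u_n,\bar u)=0$ and $u\in L^1$, so $\|u\|_2=0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:high}]
Let $u=R_V(z)(1-P)f$, with $z$ and $P$ as in Lemma~\ref{lem:mid}. Then
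\[
|(u,h)|=|(f,R_V(z)(1-P)h)|\les\|f\|_1[h]_\kappa .
\]
Taking the supremum over bounded, compactly supported $h$ with $|h|\le|V|$ gives $\|Vu\|_1\les[V]_\kappa\|f\|_1$. So \eqref{eq:decomp} holds near $\kappa$ with $\sigma=f-Pf-Vu$ and $\tau=0$. Lemma~\ref{lem:reduce} and a finite partition of unity prove the estimate for $\lambda$ in any compact subset of $(0,\infty)$.

For large $\lambda$, take $J=(\lambda/4,4\lambda)$, $c=1$ and $P=0$. Since $[V]_\lambda\to0$, the identity $R_V(z)h=R_0(z)(h-VR_V(z)h)$ gives $\|R_V(z)h\|_\infty\les[h]_\lambda$, uniformly in $\lambda$. The same duality argument yields \eqref{eq:decomp} with $\tau=0$ and $\|\sigma-f\|_1\les[V]_\lambda\|f\|_1$. This proves the first claim.

For the second, subtract from \eqref{eq:key} the same identity for $V=0$. The result is $O([V]_\lambda(|z-w|/\lambda)^{1/2})$, and the rest of the proof of Lemma~\ref{lem:reduce} applies to the difference.
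\end{proof}

\section{Low Energy}\label{sec:low}

In this section $V\in\V_a$ with $a<\frac14$, and $\sqrt a<\nu\le\frac12$. Theorem~\ref{thm:dyadic} follows from Proposition~\ref{prop:high} and the following bound.

\begin{prop}\label{prop:low}
If $H$ has no p-wave state, then for all sufficiently small $\lambda$,
\[
\big\|e^{it\sqrt H}\phi(\sqrt H/\lambda)P_{ac}\big\|_{L^1\to L^\infty}\les\|\phi\|_{C^1}\lambda^{2-2\nu}(1+\lambda|t|)^{-1/2}.
\]
\end{prop}

We estimate the resolvent separately for $|x|\les1$, for $|x|\gtrsim1/\lambda$, and in the region between them. We begin with the last of these, where the energy is negligible.

\subsection{Solutions near zero energy}

Call $\gamma>0$ \emph{admissible} if $|\gamma^2-m^2|>a$ for every integer $m$. In particular the intervals
\[
(\sqrt a,\sqrt{1-a})\ni\tfrac12,\qquad(\sqrt{1+a},\sqrt{4-a})\ni\tfrac32
\]
consist of admissible exponents.

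\begin{lemma}\label{lem:liou}
Let $\gamma$ be admissible and $|W|\le a|x|^{-2}$. If $\Delta U=WU$ and $|U|\les|x|^{-\gamma}$ in $\R^2\setminus\{0\}$, then $U=0$.
\end{lemma}

\begin{proof}
In the coordinates $x=e^{s}(\cos\vartheta,\sin\vartheta)$, the bounded function $v=e^{\gamma s}U$ satisfies $|Dv|\le a|v|$, where $D=(\partial_s-\gamma)^2+\partial_\vartheta^2$. The symbol of $D$ on $\R\times S^1$ obeys
\[
|i\xi-\gamma-m|\,|i\xi-\gamma+m|\geq d:=\min_{j\in\mathbb Z}|\gamma^2-j^2|>a,
\]
and it is also $\gtrsim1+|\xi|$ in modulus. Let $v_\eps=v/\cosh(\eps s)$, which lies in $H^2(\R\times S^1)$ by elliptic regularity. Commuting the weight with $D$ and using Plancherel's theorem,
\[
\|Dv_\eps\|_2\le a\|v_\eps\|_2+C\eps(\|v_\eps\|_2+\|\partial_sv_\eps\|_2)\le(a/d+C'\eps)\|Dv_\eps\|_2 .
\]
For small $\eps$ this forces $v_\eps=0$.
\end{proof}

\begin{lemma}\label{lem:three}
Let $I$ be a compact set of admissible exponents. There is $K\geq2$ with the following property. If $\gamma\in I$, $\rho\geq K$, $|z|\rho\le1/K$, and $u$ is a continuous solution of $(H-z^2)u=F$ in $A=\{\rho/K<|x|<K\rho\}$, then
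\[
\sup_{|x|=\rho}|u|\le\frac12\sup_{A}\,(|x|/\rho)^\gamma|u|+K[F\one_A]_{1/\rho}.
\]
\end{lemma}

\begin{proof}
Otherwise, for each $K=n$ there is a counterexample with $\sup_{|x|=\rho_n}|u_n|=1$, and we may assume that $\gamma_n\to\gamma\in I$. The functions $u_n(\rho_n\cdot)$ are bounded by $2|x|^{-\gamma_n}$ on $\{1/n<|x|<n\}$. The rescaled sources tend to zero in $[\,\cdot\,]_1$, and $\rho_nz_n\to0$. By Lemma~\ref{lem:V}(c) and local compactness, a subsequence converges to a nonzero solution of $\Delta U=WU$ in $\R^2\setminus\{0\}$ with $|U|\le2|x|^{-\gamma}$. This contradicts Lemma~\ref{lem:liou}.
\end{proof}

For use in Section~\ref{sec:fail}, we allow a perturbation $Q$ with a real symmetric kernel in $C_c^\infty(\R^2\times\R^2)$. Only $Q=0$ is needed for Proposition~\ref{prop:low}. Let $\Z_Q$ be the space of solutions of $(H+Q)\psi=0$ that are $O(|x|^{-1/2})$. It is closed under conjugation.

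\begin{lemma}\label{lem:gap}
Let $[\gamma,\gamma']$ consist of admissible exponents. If $(H+Q)\psi=0$ and $\psi=O(|x|^{-\gamma})$, then $\psi=O(|x|^{-\gamma'})$. Moreover, $\Z_Q$ is finite dimensional.
\end{lemma}

\begin{proof}
Let $S(\rho)=\sup_{|x|\geq\rho}|x|^\gamma|\psi|$. Lemma~\ref{lem:three} with $I=[\gamma,\gamma']$ gives $S(\rho)\le\frac12S(\rho/K)$ for all $\rho\geq\rho_0$, where $\rho_0$ does not depend on $\psi$. So the decay exponent improves by the fixed amount $\log2/\log K$, and finitely many such steps reach $\gamma'$.

The same inequality shows that
\begin{equation}\label{eq:tail}
\sup_{|x|\geq\rho}|x|^{1/2}|\psi|\le\sup_{\rho/K\le|x|\le\rho}|x|^{1/2}|\psi|,\qquad\psi\in\Z_Q,\ \rho\geq\rho_0 .
\end{equation}
Thus $\sup_{B_{\rho_0}}|\psi|$ is a norm on $\Z_Q$ that controls $\|\psi\|_\infty$. Its unit ball is compact by local compactness.
\end{proof}

\subsection{The low energy resolvent bound}

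The next lemma handles the region $|x|\gtrsim1/\lambda$.

\begin{lemma}\label{lem:outer}
Let $L_n\to\infty$, $\im z_n>0$, $L_nz_n\to\kappa>0$, and $u_n=R_V(z_n)F_n$ with $F_n\in L^2$. Suppose that for each $\delta>0$,
\[
\limsup_n\sup_{|x|>\delta L_n}|u_n|<\infty,\qquad[F_n\one_{|x|>\delta L_n}]_{1/L_n}\to0 .
\]
Suppose also that
\begin{equation}\label{eq:flux}
\im\int(1-\eta_{L_n}^2)\big(F_n\bar u_n+z_n^2|u_n|^2\big)\,dx\to0 .
\end{equation}
Then $\sup_{|x|>\delta L_n}|u_n|\to0$ for each $\delta>0$.
\end{lemma}

\begin{proof}
It suffices to prove this along a subsequence. Put $U_n=u_n(L_n\cdot)$, $W_n=L_n^2V(L_n\cdot)$ and $\widetilde F_n=L_n^2F_n(L_n\cdot)$. By Lemma~\ref{lem:V}(c) and local compactness, we may assume that $U_n\to U$ locally uniformly and weakly in $H^1_{loc}(\R^2\setminus\{0\})$. The limit solves $(-\Delta+W-\kappa^2)U=0$ away from the origin, with $|W|\le a|x|^{-2}$. For each $\delta>0$,
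\begin{equation}\label{eq:cut}
\eta_\delta U_n=R_0(L_nz_n)\big(\eta_\delta\widetilde F_n-W_n\eta_\delta U_n-[\Delta,\eta_\delta]U_n\big).
\end{equation}
By Lemma~\ref{lem:V}(b), the contribution of $\{|y|>K\}$ to the term containing $W_n$ tends to zero as $K\to\infty$, uniformly in $n$ and $x$. So we may pass to the limit pointwise, and obtain
\[
\eta U=R_0(\kappa)(f_0-W\eta U),\qquad f_0=-[\Delta,\eta]U.
\]
Let $\zeta=1-\eta^2$. By Green's formula, the left side of \eqref{eq:flux} equals $\im\int\bar U_n\nabla\zeta\cdot\nabla U_n$. Hence
\[
\im(f_0,\eta\bar U)=\im\int\bar U\,\nabla\zeta\cdot\nabla U=0 .
\]
Lemma~\ref{lem:rad}, with the potential $W\one_{|x|>1}$, shows that $U$ decays faster than any power.

We now use the Carleman inequality \cite[Proposition~14.7.1]{Ho},
\[
2\kappa^2\ell\int|v|^2|x|^\ell\,dx\le\int|(\Delta+\kappa^2)v|^2|x|^{\ell+2}\,dx,\qquad\ell>0,\ v\in C_c^\infty(\R^2\setminus\{0\}).
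\]
By elliptic regularity and approximation it applies to $v=\eta_\delta U$. Since $|x||W|\le a/\delta$ on the support of $v$, the potential term is absorbed when $\ell$ is large. This leaves $\int|\eta_\delta U|^2|x|^\ell\,dx\le C_\delta(2\delta)^\ell$. Letting $\ell\to\infty$ and then $\delta\to0$ gives $U=0$.

By \eqref{eq:grad}, $U_n\to0$ strongly in $H^1_{loc}(\R^2\setminus\{0\})$. Together with Lemma~\ref{lem:V}(b), this shows that the right side of \eqref{eq:cut} tends to zero uniformly.
\end{proof}

Write $L=1/\lambda$, and define
\[
\omega(x)=1+\Big(\frac L{\la x\ra}\Big)^{\nu},\qquad\|h\|_*=[h]_{1/L}+L^{2/3}\|h\|_{L^{3/2}(B_{L/4})}.
\]
Since $3\nu<2$, H\"older's inequality gives
\begin{equation}\label{eq:star}
\int_{B_{2L}}|h|\,\omega\les\|h\|_*,\qquad\|h\one_{B_{4L}}\|_*\les L^{2/3}\|h\|_{L^{3/2}(B_{4L})}\les L\|h\|_{L^2(B_{4L})}.
\end{equation}

Suppose that every element of $\Z_Q$ is $O(|x|^{-3/2})$. For $Q=0$, this says that there is no p-wave state. Put $\beta=\nu/2$, so that $\frac32<2-\beta<\sqrt{4-a}$. By Lemma~\ref{lem:gap},
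\begin{equation}\label{eq:eig}
|\psi(x)|\les\la x\ra^{\beta-2},\qquad\psi\in\Z_Q .
\end{equation}
By \eqref{eq:grad} these functions lie in $H^1$, so they are eigenfunctions of $H+Q$. Let $P_0$ be the orthogonal projection onto $\Z_Q$.

\begin{lemma}\label{lem:apriori}
Suppose that every element of $\Z_Q$ is $O(|x|^{-3/2})$. There are $c,C>0$ such that if $\lambda<c$, $\lambda/4<|\re z|<4\lambda$ and $0<\im z<c\lambda$, then
\[
\big|(H+Q-z^2)^{-1}(1-P_0)h\big|\le C\|h\|_*\,\omega,\qquad h\in L^2 .
\]
\end{lemma}

\begin{proof}
For fixed $\psi\in\Z_Q$, \eqref{eq:eig} gives
\[
|(h,\psi)|\les L^{-2/3}\|h\|_*,\qquad\|\psi\|_*\les L^{2/3},\qquad|(h,\eta_L\psi)|\les L^{\beta-2}\|h\|_* .
\]
In particular $\|P_0h\|_*\les\|h\|_*$. Suppose that the lemma is false. Using conjugation, we find $L_n\to\infty$, points $z_n$ with $L_nz_n\to\kappa\in[\frac14,4]$, and solutions of $(H+Q-z_n^2)u_n=F_n$ in the domain of $H$, such that
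\[
P_0F_n=0,\qquad\|F_n\|_*\to0,\qquad\sup|u_n|/\omega=1 .
\]
We write $L$ for $L_n$.

\emph{The outer region.} Apply Lemma~\ref{lem:outer} with the source $F_n-Qu_n$. Condition \eqref{eq:flux} holds for three reasons: $(Qu_n,\bar u_n)$ is real, $\int_{B_{2L}}|F_n|\omega\to0$ by \eqref{eq:star}, and $\im(z_n^2)\int_{B_{2L}}\omega^2\les L^2\im(z_n^2)\to0$. Hence
\begin{equation}\label{eq:out}
\sup_{|x|>\delta L}|u_n|\to0\qquad\text{for each }\delta>0 .
\end{equation}

\emph{The intermediate region.} Let $v_n=L^{-\nu}u_n$ and $S_n=\sup_{B_{2L}}\la x\ra^\nu|v_n|$. By the normalization and \eqref{eq:out}, $S_n\approx1$. Apply Lemma~\ref{lem:three} with $\gamma=\nu$ for $\rho_0\le\rho\le L/(5K)$. Here $\rho_0$ is fixed and so large that the annuli $A$ avoid the support of $Q$ and $\la\rho\ra^\nu\le\frac32\rho^\nu$. These annuli lie in $B_{L/4}$, so H\"older's inequality gives $[F_n\one_A]_{1/\rho}\les\|F_n\|_*$. We find that
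\[
\la x\ra^\nu|v_n(x)|\le\tfrac34S_n+o(1),\qquad\rho_0\le|x|\le L/(5K).
\]
By \eqref{eq:out}, $\la x\ra^\nu|v_n|=o(1)$ on $\{L/(5K)\le|x|\le2L\}$. Therefore $\sup_{B_{\rho_0}}|v_n|\gtrsim1$ for large $n$.

\emph{The inner region.} By local compactness, a subsequence of $v_n$ converges locally uniformly to a nonzero solution of $(H+Q)\psi=0$ with $|\psi|\les\la x\ra^{-\nu}$. By Lemma~\ref{lem:gap}, $\psi\in\Z_Q$. Test the equation for $u_n$ against $\chi_L\bar\psi$. Using $(F_n,\bar\psi)=0$, \eqref{eq:comm} and \eqref{eq:eig}, we get
\[
z_n^2(u_n,\chi_L\bar\psi)=-(u_n,[\Delta,\chi_L]\bar\psi)+(F_n,\eta_L\bar\psi)=O(L^{\beta-2}).
\]
So $(v_n,\chi_L\bar\psi)=O(L^{\beta-\nu})\to0$. The integrand is dominated by $C\la x\ra^{\beta-\nu-2}\in L^1$, so the same quantity tends to $\|\psi\|_2^2\neq0$. This contradiction proves the lemma.
\end{proof}

\subsection{The low energy dispersive bound}

\begin{proof}[Proof of Proposition~\ref{prop:low}]
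We verify \eqref{eq:decomp} with $P=P_0$ and $M\les L^\nu$, for $z$ as in Lemma~\ref{lem:apriori} with $Q=0$. Let $f\in C_c^\infty$ with $\|f\|_1=1$, and let $u=R_V(z)(1-P_0)f$. By symmetry and Lemma~\ref{lem:apriori}, $|(u,h)|\les L^\nu\|h\|_*$.

We apply this first to bounded, compactly supported $h$ with $|h|\le|V|\one_{|x|>L/2}$, and then to $h\in L^2(B_{4L})$. Lemma~\ref{lem:V}(b) and \eqref{eq:star} give
\begin{equation}\label{eq:dual}
\int_{|x|>L/2}|Vu|+L^{-1}\|u\|_{L^2(B_{4L})}\les L^\nu .
\end{equation}
Let $v=R_V(z)f=u-z^{-2}P_0f$. By \eqref{eq:eig},
\begin{equation}\label{eq:pole}
|z^{-2}P_0f(x)|\les L^\beta(L/|x|)^{2-\beta}.
\end{equation}
With $A=\{L/2<|x|<4L\}$, it follows that
\[
\int_{|x|>L/2}|Vv|+L^{-2}\|v\|_{L^1(A)}\les L^\nu.
\]
Since $\Delta v=Vv-z^2v-f$, the first inequality in \eqref{eq:grad}, rescaled to $A$, now gives $\|[\Delta,\eta_L]v\|_1\les L^\nu$. Set
\[
\sigma=\eta_L(f-Vv)-[\Delta,\eta_L]v,\qquad\tau=\chi_Lu+z^{-2}\eta_LP_0f .
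\]
Then $R_0(z)\sigma=\eta_Lv$, so $u=R_0(z)\sigma+\tau$, and we have shown that $\|\sigma\|_1\les L^\nu$.

Finally, $k(|\cdot|)\in L^2+L^5$, while $|x|^{\beta-2}\one_{|x|>1}\in L^2\cap L^{5/4}$ because $\beta\le\frac14$. So \eqref{eq:star}, \eqref{eq:dual} and \eqref{eq:pole} give $L^{-1}\|\tau\|_2+L^{-2}[\tau]_{1/L}\les L^\nu$. Lemma~\ref{lem:reduce} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:end}]
Suppose that there is no p-wave state, and choose $\sqrt a<\nu<\frac14$. Decompose each operator into pieces at dyadic frequencies $\lambda$ and apply Theorem~\ref{thm:dyadic}. The frequencies $\lambda\le1$ contribute at most
\[
C|t|^{-1/2}\sum_{\lambda\le1}\lambda^{\frac12-2\nu}\les|t|^{-1/2}
\]
to the $L^1\to L^\infty$ norm of the sine operator, and less to that of the cosine operator. For $\lambda>1$, the piece of the propagator has norm $\les\lambda^s|t|^{-1/2}$, where $s=\frac32$ for the cosine and $s=\frac12$ for the sine. The powers of $\la H\ra$ make these bounds summable, which proves \eqref{eq:green}.

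For \eqref{eq:besov}, let $f=\sum_{\mu\geq1}f_\mu$ be the usual inhomogeneous Littlewood--Paley decomposition. By Lemma~\ref{lem:free}, $\|V(1-\Delta)^{-1}\|_{L^1\to L^1}\les[V]_1$. Hence $\|Hf_\mu\|_1\les\mu^2\|f_\mu\|_1$. We may also write
\[
\phi(\sqrt H/\lambda)=\lambda^{-2}\widetilde\phi(\sqrt H/\lambda)H,\qquad\widetilde\phi(r)=r^{-2}\phi(r).
\]
So the piece at frequency $\lambda>1$, applied to $f_\mu$, is bounded in $L^\infty$ by
\[
C|t|^{-1/2}\lambda^s\min(1,\mu^2/\lambda^2)\|f_\mu\|_1 .
\]
As $0<s<2$, the sum over $\lambda$ and $\mu$ is $\les|t|^{-1/2}\|f\|_{B^s_{1,1}}$.

If \eqref{eq:morrey} holds, we may assume that $\delta\le\frac12$, and then $[V]_\lambda\les\lambda^{-\delta}$ for $\lambda\geq1$. The second claim of Proposition~\ref{prop:high} makes the differences summable over large $\lambda$ with $\eps=0$. The remaining frequencies are estimated separately for $H$ and for $-\Delta$, as above. This proves Corollary~\ref{cor:end}.

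The failure of the four estimates in the presence of a p-wave state follows from Theorem~\ref{thm:pwave} with $\alpha=\frac34$. That theorem is proved in the next section.
\end{proof}

\section{Obstructions to Decay}\label{sec:fail}

Both negative results rest on the fact that time decay limits the spectral mass near zero.

\begin{lemma}\label{lem:taub}
Let $q\in L^2$ be real, $s\geq0$ and $\alpha>-1$. If
\[
\Big(\frac{\sin(t\sqrt H)}{\sqrt H}\la H\ra^{-s}P_{ac}q,q\Big)=O(t^\alpha)\qquad\text{as }t\to\infty,
\]
then $\|\one_{[0,r^2]}(H)P_{ac}q\|_2^2\les r^{1-\alpha}$ for $0<r\le1$.
\end{lemma}

\begin{proof}
The identity
\[
e^{-\mu^2/r^2}=\frac{r^3}{2\sqrt\pi}\int_0^\infty te^{-r^2t^2/4}\,\frac{\sin(t\mu)}\mu\,dt
\]
gives $(e^{-H/r^2}\la H\ra^{-s}P_{ac}q,q)\les r^{1-\alpha}$. The claim follows by positivity.
\end{proof}

\subsection{The case of a p-wave state}

We construct very small sources that radiate an amount of energy bounded from below.

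\begin{proof}[Proof of Theorem~\ref{thm:pwave}]
The cosine expression is the time derivative of the sine expression, and $\alpha>0$. So it is enough to prove the first claim. Choose $\frac34<\gamma<\sqrt{1-a}$ with $2\gamma-1>\alpha$. Since $\sqrt{1-a}+\sqrt{1+a}\le2$, both $[\frac12,\gamma]$ and $[2-\gamma,\frac32]$ consist of admissible exponents.

Let $\psi_1,\dots,\psi_N$ be a real basis of $\Z_0$. By Lemma~\ref{lem:gap}, $|\psi_j|\les\la x\ra^{-\gamma}$. Choose real $q_j\in C_c^\infty$ with $(q_j,\psi_l)=\delta_{jl}$, and put $Q=\sum_j(\cdot,q_j)q_j$. If $\varphi\in\Z_Q$, then testing its equation against $\chi_\rho\psi_j$ and using \eqref{eq:comm} gives $(\varphi,q_j)=O(\rho^{-1})$. Thus $(\varphi,q_j)=0$ for all $j$, so $\varphi\in\Z_0$, and then $\varphi=0$. Hence Lemma~\ref{lem:apriori} applies to $H+Q$ with $P_0=0$. We use it with $\nu=\frac12$.

Let $\psi$ be a p-wave state. By Lemma~\ref{lem:gap}, $|x|^{2-\gamma}|\psi|$ is unbounded. So there are $L=L_n\to\infty$ such that its maximum over $\{|x|\le L\}$ is attained on $\{|x|=L\}$. Let $\Psi=\psi/\sup_{|x|=L}|\psi|$. By this choice and \eqref{eq:tail},
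\begin{equation}\label{eq:Psi}
|\Psi|\les(L/\la x\ra)^{2-\gamma}\ \text{ in }B_L,\qquad|\Psi|\les(L/|x|)^{1/2}\ \text{ outside }B_L .
\end{equation}
For $1\le L\re z\le2$ and small $L\im z>0$, set
\[
h=(H-z^2)(\chi_L\Psi)=-z^2\chi_L\Psi-[\Delta,\chi_L]\Psi,\qquad v=(H+Q-z^2)^{-1}h .
\]
Since $2-\gamma<\frac43$, \eqref{eq:comm}, \eqref{eq:star} and \eqref{eq:Psi} give $\|h\|_*\les1$. Therefore $|v|\les\omega$. The function $u=\chi_L\Psi-v$ satisfies
\[
(H-z^2)u=F:=\sum_jc_jq_j,\qquad c_j=(v,q_j).
\]
Testing the equation for $v$ against $\chi_L\psi_j$, and using the pointwise bounds above with \eqref{eq:comm}, we obtain
\begin{equation}\label{eq:cj}
c_j=(h,\chi_L\psi_j)-\big(v,(H-z^2)(\chi_L\psi_j)\big)=O(L^{-\gamma}\log L).
\end{equation}

We claim that there is $\delta_0>0$ such that
\begin{equation}\label{eq:radiate}
\im(z^2)\|u\|_2^2\geq\delta_0
\end{equation}
whenever $n$ is large, $1\le L\re z\le2$ and $0<L\im z<\delta_0$. If not, then along a subsequence there are $z_n$ with $L_nz_n\to\kappa\in[1,2]$ and $\im(z_n^2)\|u_n\|_2^2\to0$. Since $\im(F_n,\bar u_n)=-\im(z_n^2)\|u_n\|_2^2$, condition \eqref{eq:flux} holds. So Lemma~\ref{lem:outer} shows that $u_n(L_n\cdot)\to0$ locally uniformly away from the origin.

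On the other hand, by \eqref{eq:Psi} and local compactness, a further subsequence of $\Psi_n(L_n\cdot)$ converges to a nonzero solution of $\Delta U=WU$ in $\R^2\setminus\{0\}$, with $|W|\le a|x|^{-2}$. For $|x|\geq1$ we have $|U|\les|x|^{-1/2}$ by \eqref{eq:Psi}. For $|x|\le1$ the same bound holds, because there $U=\lim v_n(L_n\cdot)$. This contradicts Lemma~\ref{lem:liou} and proves the claim.

Now $u=\sum_jc_jR_V(z)q_j$. By \eqref{eq:cj}, \eqref{eq:radiate} and the Cauchy--Schwarz inequality,
\[
\sum_j\im(R_V(z)q_j,q_j)=\im(z^2)\sum_j\|R_V(z)q_j\|_2^2\gtrsim\frac{L^{2\gamma}}{(\log L)^2}.
\]
Let $\im z\to0$. By Fatou's theorem, for almost every $\re z$ the left side tends to $\pi$ times the sum of the absolutely continuous spectral densities of the $q_j$ at the energy $(\re z)^2$. Integrating over the energies in $[L^{-2},4L^{-2}]$ gives
\[
\sum_j\|\one_{[0,4L^{-2}]}(H)P_{ac}q_j\|_2^2\gtrsim\frac{L^{2\gamma-2}}{(\log L)^2},\qquad L=L_n\to\infty .
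\]
Since $2\gamma-2>\alpha-1$, the conclusion of Lemma~\ref{lem:taub} fails for one of the $q_j$.
\end{proof}

\subsection{The case of critical decay}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $b=\sqrt a$, and choose $\eps_j\downarrow0$ with $\eps_1\le\min(\frac14,\frac12-b)$. We build a smooth function $\theta$ on $\R$ that vanishes on $(-\infty,0]$, in stages of length at least one. In stage $j$, we move $\theta'$ to $b+\eps_j$ and hold it there until $\theta>j$. We then move $\theta'$ to $-b-\eps_j$ and hold it there until $\theta(s)+bs<-j$. The transitions are monotone and slow enough that $|\theta''|\le\eps_j$. Thus $|\theta'|\le\frac12$, $\theta$ is unbounded above, and
\begin{equation}\label{eq:theta}
\liminf_{s\to\infty}(\theta(s)+bs)=-\infty .
\end{equation}
Let $p=\theta''+(\theta')^2$, so that $|p|\le\frac12$ and $\limsup_{s\to\infty}|p|=a$. Define
\[
\psi(x)=e^{\theta(\log|x|)},\qquad V(x)=\frac{\Delta\psi}\psi=\frac{p(\log|x|)}{|x|^2}.
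\]
Since $\psi$ is a positive solution of $H\psi=0$, we have $H\geq0$.

In the variable $s=\log|x|$, the angular Fourier coefficients of a bounded solution of $Hu=0$ are bounded solutions of $u_m''=(m^2+p)u_m$ on $\R$. For $m\neq0$, the function $|u_m|^2$ is convex with $(|u_m|^2)''\geq|u_m|^2$, so $u_m=0$. For $m=0$, the coefficient is constant on $(-\infty,0]$, so it is a multiple of the unbounded function $e^\theta$, and again it vanishes. Thus there is no nonzero bounded solution, and in particular zero is not an eigenvalue. There are no positive eigenvalues and no singular continuous spectrum \cite[Theorems~XIII.58 and~XIII.33]{RS}. Hence $P_{ac}=1$.

Fix $q\in C_c^\infty(B_1)$ with $q\geq0$ and $q\neq0$. Suppose that \eqref{eq:dyadic} holds with $\nu=b$, or that $b\geq\frac14$ and one of the sine estimates holds. In the first case we sum \eqref{eq:dyadic} at $t=0$ over dyadic $\lambda\les r$. In the second we use Lemma~\ref{lem:taub} with $\alpha=-\frac12$. Either way,
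\[
\|\one_{[0,r^2]}(H)q\|_2^2\les r^{2-2b},\qquad r>0 .
\]
Let $G$ be an even Schwartz function with $G(0)=1$ whose Fourier transform is supported in $[-\frac12,\frac12]$. The last bound implies that $\|G(L\sqrt H)q\|_2\les L^{b-1}$.

By finite speed of propagation, $\cos(t\sqrt H)q$ is supported in $B_{1+|t|}$. Since $H\psi=0$, its pairing with $\psi$ does not depend on $t$. So for $L\geq2$, the function $G(L\sqrt H)q$ is supported in $B_L$, and
\[
0<(q,\psi)=(G(L\sqrt H)q,\psi)\les L^{b-1}\|\psi\|_{L^2(B_L)}\les L^be^{\theta(\log L)}.
\]
The last step uses $|\theta'|\le\frac12$. This contradicts \eqref{eq:theta}.
\end{proof}

\end{document}
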